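\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\jy}{\langle y\rangle}

\title{Isolated singularities of solutions to the Yamabe equation\\ that are bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By the theorem of Caffarelli, Gidas and Spruck, an isolated singularity of a positive solution of
\(-\Delta u=|u|^{\frac4{n-2}}u\) is either removable or of Fowler type. We show that positivity
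cannot be replaced by a lower bound, in any dimension \(n\geq3\). For arbitrarily large \(\beta\)
there are solutions in a punctured ball with \(u\geq-|x|^\beta\) whose absolute value has spherical
means \(O(|x|^\beta)\), but which reach the size \(|x|^{2-n-\beta}\) along a sequence tending to zero.
They solve the equation across the puncture in the sense of distributions, and their Pohozaev
invariant vanishes. The rate is optimal: we give a scale-invariant condition that is necessary and
sufficient for a singular solution bounded below to be of Fowler type, and it holds whenever
\(-C|x|^\beta\leq u\leq o(|x|^{2-n-\beta})\).
\end{abstract}

\section{Introduction and main results}

The local theory of the Yamabe equation rests on the maximum principle, and therefore on the sign of
the solution. Let \(n\geq3\), put \(\nu=\frac{n-2}2\) and \(p=\frac{n+2}{n-2}\), and consider
\begin{equation}\label{eq:main}
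 -\Delta u=|u|^{p-1}u\quad\text{in }B_1\setminus\{0\},\qquad u\in C^2(B_1\setminus\{0\}).
\end{equation}
Here \(B_r(x)\) is the ball of radius \(r\) about \(x\), and \(B_r=B_r(0)\). We write \(\av v(r)\) for the
mean of \(v\) over \(\partial B_r\), and \(v_\pm=\max\{\pm v,0\}\). The singularity is called removable if
\(u\) has a \(C^2\) extension to \(B_1\). This is the case exactly when \(u\) is bounded near zero.

Caffarelli, Gidas and Spruck \cite{CGS} showed that a \emph{positive} solution with a nonremovable
singularity is of Fowler type. That is, \(u(x)=u_0(|x|)(1+o(1))\) for a positive radial singular
solution \(u_0\), and in particular
\begin{equation}\label{eq:CGS}
 C^{-1}|x|^{-\nu}\leq u(x)\leq C|x|^{-\nu},\qquad u(x)=\av u(|x|)(1+o(1))\qquad(x\to0).
\end{equation}
For positive solutions, removability is also equivalent to the vanishing of the Pohozaev invariant
\begin{equation}\label{eq:poh}
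 \mathcal P(u)=\int_{\partial B_r}\Bigl(\nu u\,\partial_ru+r(\partial_ru)^2-\frac r2|\nabla u|^2
 +\frac r{p+1}|u|^{p+1}\Bigr),
\end{equation}
which does not depend on \(r\); see \cite{CGS,KMPS}.

Much is known about how far the \emph{equation} can be perturbed. Marques \cite{Mar} treated
Riemannian backgrounds in dimensions at most five. Han, Jiang, Wang, Xiong and Zhang \cite{H1,H2}
recently proved that the upper bound in \eqref{eq:CGS} holds for smooth metrics when \(n\leq29\) and can
fail when \(n\geq30\). For \(-\Delta u=K(x)u^p\), the behavior depends on the flatness of \(K\) \cite{CL}.
With \(K\in C^1\), Taliaferro \cite{Tal} found arbitrarily large singular solutions for \(n\geq6\), and Du,
Yang and Yang \cite{DYY} did so for \(n=5\). All these results concern positive solutions.

Less is known about how far the \emph{sign condition} can be relaxed. Sign-changing solutions of
finite energy are plentiful \cite{Ding,DMPP}, but they have no singularities. Singular ones are given
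by the sign-changing radial solutions, and by Kelvin transforms of periodic solutions of one variable.
These are unbounded in both directions. It is therefore natural to ask whether the theorem of
Caffarelli, Gidas and Spruck holds for solutions of \eqref{eq:main} that are merely bounded below. Such a
solution is superharmonic up to a quadratic polynomial, and its negative part disappears under the
blow-up \(r^\nu u(rx)\), so one might expect a positive answer. To our knowledge the question has not
been decided in any dimension, even when \(u_-(x)\to0\) as \(x\to0\).

We first characterize the Fowler singularities in this class. For \(0<r<\frac12\) set
\[
 M(r)=\sup_{r<|x|<2r}u_+(x),\qquad m(r)=\sup_{0<|x|<2r}u_-(x).
\]

\begin{theorem}\label{thm:criterion}
There is \(\eps_n>0\), depending only on \(n\), with the following property. Let \(u\) satisfy
\eqref{eq:main}, be bounded below near zero, and have a nonremovable singularity. Then \(u\) is of Fowler
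type if and only if
\begin{equation}\label{eq:criterion}
 \limsup_{r\to0}r^{n-2}M(r)m(r)<\eps_n .
\end{equation}
\end{theorem}

In particular, \eqref{eq:CGS} holds for such a solution if \(-C|x|^\beta\leq u\leq o(|x|^{2-n-\beta})\)
for some \(\beta\geq0\). Our main result is that \eqref{eq:criterion} is not automatic, so the answer to
the question is negative.

\begin{theorem}\label{thm:main}
Let \(n\geq3\) and let \(N\geq0\) be an even integer. There are \(\beta\in(N,N+2)\) and \(C>1\) such that,
for every small \(\eps>0\), equation \eqref{eq:main} has a solution with
\begin{gather}
 -C\eps|x|^\beta\leq u(x)\leq C\eps^{-1}|x|^{2-n-\beta},\qquad
 \av{|u|}(r)\leq C\eps r^\beta\qquad(0<|x|,r<1),\label{eq:bounds}\\
 \limsup_{x\to0}|x|^{n-2+\beta}u(x)\geq C^{-1}\eps^{-1}.\label{eq:peaks}
\end{gather}
Moreover, \(u\in L^q(B_1)\) for all \(q<\frac{2n}{n-2}\), the equation holds in \(B_1\) in the sense of
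distributions, and \(\mathcal P(u)=0\).
\end{theorem}

Thus both bounds in \eqref{eq:CGS}, the asymptotic symmetry and the Pohozaev criterion all fail under
the hypothesis \(u\geq-|x|^N\), however large \(N\) is. No power of \(|x|\) bounds all such solutions from
above. The examples have \(r^{n-2}M(r)m(r)\) bounded, so smallness cannot be weakened to boundedness in
\eqref{eq:criterion}.

The asymptotic symmetry in \cite{CGS} is proved for positive solutions of \(-\Delta v=F(v)\), where
\(t^{-p}F(t)\) is assumed to be nonincreasing; see also \cite{Li}. The same construction shows that this
hypothesis cannot be dropped, even for a convex nondecreasing \(F\) with \(t^{-p}F(t)\to1\) at infinity.

\begin{corollary}\label{cor:plasma}
For every \(n\geq3\) and \(a>0\), the equation \(-\Delta v=(v-1)_+^p\) has a positive solution in
\(B_1\setminus\{0\}\) with \(\av v(r)\to1\) as \(r\to0\) and \(\limsup_{x\to0}|x|^av(x)=\infty\).
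\end{corollary}

The solutions consist of infinitely many positive bubbles, placed at the vertices of a geometric
sequence of regular polygons. Arrays of this kind were built for positive solutions of the critical
biharmonic equation by Wei, Yang and Yang \cite{WYY} and, independently, by Huang, Li and Pu \cite{HLP}.
We use their self-similar potential with a subtracted Taylor polynomial, their two balance
conditions, and their reduction to a convolution equation in which exterior polygons serve as free
parameters. The proof that the symbol of this equation has nonzero determinant is the one in
\cite{HLP}. Both papers subtract a polynomial of degree two and find the balanced array from the
asymptotics of lattice sums. Here the degree has to be arbitrary. We solve the balance equations by an
exact identity, which covers every degree and every dimension at once. The gluing uses a splitting
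into inner and outer problems, as in \cite{CDM}, followed by a single fixed point argument.

We do not treat lower bounds that vanish to infinite order at zero, and we do not obtain growth faster
than every power for a single solution.

Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}. The approximate solution is
described in Section~\ref{sec:ansatz}, its corrections are estimated in Section~\ref{sec:corr}, and the
equation is solved in Section~\ref{sec:solve}. Section~\ref{sec:proof} contains the proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:plasma}. The balance equations are solved in
Appendix~\ref{app:balance}.

\section{Lower bounds and positivity}\label{sec:criterion}

We need the standard small-energy estimate. There are \(\eps_*,C>0\), depending only on \(n\), such that
every \(C^2\) solution of \(-\Delta u=|u|^{p-1}u\) in \(B_s(x_0)\) satisfies
\begin{equation}\label{eq:epsreg}
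 \int_{B_s(x_0)}|u|^{p+1}\leq\eps_*\quad\Longrightarrow\quad
 |u(x_0)|\leq Cs^{-n}\int_{B_s(x_0)}|u|.
\end{equation}
Indeed, if \(s^\nu|u|\) were large somewhere in \(B_{s/2}(x_0)\), point selection and rescaling would give a
solution \(v\) in \(B_1\) with \(|v(0)|=1\), \(|v|\leq2^\nu\) and \(\int|v|^{p+1}\leq\eps_*\). The gradient
estimate excludes this. Hence \(|u|^{p-1}\leq Cs^{-2}\) in \(B_{s/2}(x_0)\), and the local maximum
principle gives \eqref{eq:epsreg}.

\begin{proposition}\label{prop:alt}
There is \(\eps_n>0\) such that the following holds. Let \(u\) satisfy \eqref{eq:main} and
\(-\infty<\liminf_{x\to0}u(x)\leq0\). Then \(\av{|u|}(s)\leq3m(r)\) for small \(r\) and \(0<s<2r\). If
\eqref{eq:criterion} holds as well, the singularity is removable.
\end{proposition}

\begin{proof}
Write \(m=m(r)\) and \(M=M(r)\), with \(r\) so small that \(r^2m^{p-1}\leq1\). The function
\[
 w=u+m+\frac{m^p}{2n}(4r^2-|x|^2)
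\]
is nonnegative and superharmonic in \(B_{2r}\setminus\{0\}\). It therefore extends to a superharmonic
function in \(B_{2r}\), with \(w(0)=\liminf_{x\to0}w(x)\leq2m\). Since \(|u|\leq w+m\), the mean value
inequality gives the first assertion.

Now test the equation with a cutoff that equals one on \(\{r\leq|x|\leq\frac74r\}\) and is supported in
\(\{\frac r2<|x|<2r\}\). As \(|u|^p=-\Delta u+2u_-^p\), we get
\[
 \int_{r<|x|<\frac74r}|u|^p\leq Cr^{n-2}m,\qquad\text{and so}\qquad
 \int_{r<|x|<\frac74r}|u|^{p+1}\leq Cr^{n-2}m(M+m),
\]
with \(C=C(n)\). Take \(\eps_n=\eps_*/C\). Since \(r^{n-2}m^2\to0\), condition \eqref{eq:criterion} makes the
last integral at most \(\eps_*\) for small \(r\). Applying \eqref{eq:epsreg} with \(|x_0|=\frac32r\) and
\(s=\frac r4\) gives \(|u(x_0)|\leq Cm(r)\). Thus \(u\) is bounded near zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If \(u\) is of Fowler type, then \(m(r)=0\) for small \(r\). Conversely, suppose that \eqref{eq:criterion}
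holds. The singularity is not removable, so Proposition~\ref{prop:alt} forces \(\liminf_{x\to0}u(x)>0\).
Then \(u\) is positive near zero, and \cite{CGS} applies.
\end{proof}

Combining the two statements, we see that the mean decay in \eqref{eq:bounds} and the height of the
peaks in \eqref{eq:peaks} are both forced by the lower bound.

\begin{corollary}
Let \(u\) satisfy \eqref{eq:main} and \(u\geq-A|x|^\beta\), where \(A>0\) and \(\beta\geq0\). If the
singularity is neither removable nor of Fowler type, then
\[
 \av{|u|}(r)\leq3Ar^\beta\quad\text{for small }r,\qquad
 \limsup_{x\to0}|x|^{n-2+\beta}u(x)\geq2^{-\beta}\eps_nA^{-1}.
\]
\end{corollary}

\section{The approximate solution}\label{sec:ansatz}

From now on \(f(t)\) denotes either \(|t|^{p-1}t\) or \(t_+^p\), and we solve \(-\Delta u=f(u)\).

\subsection{A balanced array of poles}

Let \(\ell\) be an even integer and let
\[
 \xi_i=\Bigl(\cos\frac{2\pi(i-1)}\ell,\sin\frac{2\pi(i-1)}\ell,0\Bigr)\in\R^2\times\R^{n-2},
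 \qquad i=1,\dots,\ell .
\]
Let \(\mathcal G_1\) be the group generated by \(x_2\mapsto-x_2\) and the orthogonal maps of \(\R^{n-2}\). Let
\(\mathcal G\) be generated by \(\mathcal G_1\) and the rotation of \(\R^2\) through \(2\pi/\ell\). Note that
\(-I\in\mathcal G\). For \(|x|<1\) expand
\[
 K(x):=\frac1\ell\sum_{i=1}^\ell|x-\xi_i|^{2-n}=\sum_dP_d(x),\qquad c_d:=P_d(\xi_1),
\]
where \(P_d\) is a harmonic polynomial, homogeneous of degree \(d\). Throughout, \emph{the index \(d\) runs
over the even nonnegative integers}. Write \((1-s)^{-\nu}=\sum_j\varrho_js^j\), so that \(\varrho_j>0\).
Averaging \((1-se^{\mathrm i\theta})^{-\nu}(1-se^{-\mathrm i\theta})^{-\nu}\) over the vertices shows that
\(c_d\) is the sum of \(\varrho_j\varrho_k\) over \(j+k=d\), \(\ell\mid j-k\). Since also \(K(s\xi_1)\to\infty\)
as \(s\to1\),
\begin{equation}\label{eq:cd}
 0<c_d\leq\binom{d+n-3}d,\qquad\sum_dc_d=\infty .
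\end{equation}

Set \(\Phi=K-\sum_{d\leq N}P_d\). This function is harmonic away from the \(\xi_i\). It is \(O(|x|^{N+2})\) at
zero and \(O(|x|^N)\) at infinity, with the corresponding bounds for derivatives. Since
\(K(s\xi_1)=s^{2-n}K(\xi_1/s)\),
\begin{equation}\label{eq:varphi}
 \varphi(t):=\Phi(e^t\xi_1)=
 \begin{cases}
 \sum_{d>N}c_de^{dt},&t<0,\\[1mm]
 \sum_dc_de^{(2-n-d)t}-\sum_{d\leq N}c_de^{dt},&t>0.
 \end{cases}
\end{equation}
Put \(\mathbf v=(\varphi,\varphi')^\top\). The value and the radial derivative of
\(\Phi-\frac1\ell|x-\xi_1|^{2-n}\) at \(\xi_1\) form the vector
\begin{equation}\label{eq:v0}
 \mathbf v_0=\Bigl(E-\sum_{d\leq N}c_d,\ -\nu E-\sum_{d\leq N}dc_d\Bigr)^\top,\qquad
 E=\frac1\ell\sum_{i=2}^\ell|\xi_1-\xi_i|^{2-n}.
\end{equation}
For \(\gamma=e^{-T}<1\) and \(N<\beta<N+2\), the series \(\sum_{j\in\Z}\gamma^{j\beta}\Phi(\gamma^{-j}x)\)
converges away from its poles. The next lemma, proved in Appendix~\ref{app:balance}, says that its
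regular part can be made to vanish to second order at every pole.

\begin{lemma}\label{lem:balance}
For \(n\geq3\), even \(N\geq0\) and every sufficiently large even \(\ell\), there are \(T\in(0,1)\) and
\(\beta\in(N,N+2)\) such that
\begin{equation}\label{eq:balance}
 \mathbf v_0+\sum_{j\neq0}\gamma^{j\beta}\mathbf v(jT)=0,\qquad\gamma=e^{-T}.
\end{equation}
\end{lemma}

\subsection{Perturbing the array}

Fix such \(\ell,T,\beta\), and set \(\Omega=B_R\) with \(R=\gamma^{-1/2}\). Let
\begin{equation}\label{eq:sigma}
 0<\sigma<\min\{\tfrac12,N+2-\beta\},\qquad\rho=\gamma^\sigma,\qquad\alpha=\beta+\sigma .
\end{equation}
The number \(\sigma\) will be specified in Lemma~\ref{lem:L}. Let \(Y\) be the space of sequences
\(\Theta=(\Theta_j)_{j\in\Z}\), \(\Theta_j=(a_j,\tau_j)^\top\in\R^2\), with
\(\|\Theta\|=\sup_j\rho^{-j}|\Theta_j|<\infty\). We assume \(\|\Theta\|\leq\kappa\), where \(\kappa\) is small.
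Constants \(C\) may depend on \(n,N,\ell,T,\beta,\sigma\) and on the number \(\eta\) below. They never depend
on \(k\), \(\kappa\), \(\eps\) or the unknowns.

For \(k\geq0\) put \(r_k=\gamma^ke^{-\tau_k}\) and \(x_{k,i}=r_k\xi_i\), and define
\[
 W(x)=\sum_{j\geq0}\gamma^{j\beta}(1+a_j)\Phi\Bigl(\frac x{r_j}\Bigr)
 +\sum_{j<0}\gamma^{j\beta}(1+a_j+\tau_j\,x\cdot\nabla)\bigl[\Phi(\gamma^{-j}x)\bigr].
\]
The terms with \(j<0\) are harmonic in \(\Omega\). They are affine in \(\Theta_j\), which need not be small
when \(j\) is very negative. The function \(W\) is \(\mathcal G\)-invariant, and it is harmonic in
\(\Omega\setminus\{0\}\) apart from the poles
\[
 \Gamma_{k,i}=q_k|x-x_{k,i}|^{2-n},\qquad q_k=\ell^{-1}\gamma^{k\beta}(1+a_k)r_k^{n-2}.
\]
Fix \(\eta>0\) so that, for all small \(\kappa\), the balls \(B_{4\eta\gamma^k}(x_{k,i})\) are disjoint and lie
in the shells \(\{\gamma^{k+1/2}<|x|<\gamma^{k-1/2}\}\). Abbreviate \(D^t_{k,i}=B_{t\eta\gamma^k}(x_{k,i})\),
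and set
\[
 H_k=W-\Gamma_{k,1},\qquad
 F_k=\gamma^{-k\beta}\bigl(H_k(x_{k,1}),\,r_k\partial_1H_k(x_{k,1})\bigr)^\top .
\]

Let \(b_j=\gamma^{j(\beta-N)}\) for \(j>0\) and \(b_j=\gamma^{|j|(N+2-\beta)}\) for \(j<0\). By
\eqref{eq:varphi} and \eqref{eq:sigma},
\begin{equation}\label{eq:bj}
 \gamma^{j\beta}|\varphi^{(i)}(jT+t)|\leq Cb_j\quad(|t|\leq\tfrac T2,\ 0\leq i\leq3),\qquad
 \sum_{j\neq0}b_j(1+\rho^j)<\infty .
\end{equation}
Hence a bounded operator on \(Y\) is defined by
\begin{equation}\label{eq:L}
 (L\Theta)_k=\sum_{j\neq0}C_j(\Theta_{k+j}-\Theta_k),\qquad
 C_j=\gamma^{j\beta}\begin{pmatrix}\varphi&\varphi'\\\varphi'&\varphi''\end{pmatrix}(jT),\qquad k\in\Z .
\end{equation}

\begin{lemma}\label{lem:W}
For small \(\kappa\) and all \(k\geq0\),
\begin{gather}
 |W|+|x||\nabla W|\leq C|x|^\beta\quad\text{in }\Omega\setminus\Bigl(\{0\}\cup\bigcup_{j,i}D^1_{j,i}\Bigr),
 \label{eq:Wout}\\
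 |H_k|+\gamma^k|\nabla H_k|\leq C\gamma^{k\beta}\quad\text{in }D^3_{k,1},\label{eq:Hk}\\
 |F_k-(L\Theta)_k|\leq C\kappa^2\rho^k,\qquad|F_k|\leq C\kappa\rho^k.\label{eq:Fk}
\end{gather}
\end{lemma}

\begin{proof}
Let \(x\) lie in the closure of the \(k\)th shell. For \(j\neq0\), the term of \(W\) with index \(k+j\), and
\(\gamma^k\) times its gradient, are bounded by \(C\gamma^{k\beta}b_j(1+\rho^j)\). The term with index \(k\) is
estimated directly. Summing by \eqref{eq:bj} gives \eqref{eq:Wout} and \eqref{eq:Hk}.

Next, \(F_k=(1+a_k)\mathbf v_0+\sum_{j\neq0}\gamma^{j\beta}\mathbf f_j\), where, with \(l=k+j\),
\[
 \mathbf f_j=\begin{cases}
 (1+a_l)\,\mathbf v(jT+\tau_l-\tau_k),&l\geq0,\\
 (1+a_l)\,\mathbf v(jT-\tau_k)+\tau_l\,\mathbf v'(jT-\tau_k),&l<0.
 \end{cases}
\]
In both cases the shift of the argument is at most \(2\kappa\), and Taylor's formula gives
\[
 \gamma^{j\beta}\mathbf f_j=\gamma^{j\beta}\bigl[(1+a_l)\mathbf v(jT)+(\tau_l-\tau_k)\mathbf v'(jT)\bigr]
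 +O\bigl(\kappa^2b_j(\rho^k+\rho^l)\bigr).
\]
Sum over \(j\) and eliminate \(\mathbf v_0\) by \eqref{eq:balance}. This yields \eqref{eq:Fk}.
\end{proof}

\subsection{Replacing the poles by bubbles}

The function \(U(y)=A_n(1+|y|^2)^{-\nu}\), with \(A_n=[n(n-2)]^{\nu/2}\), solves \(-\Delta U=U^p\). Let
\(0<\eps\leq\kappa^{3(n-2)}\). Define \(\lambda_k\) by \(A_n\lambda_k^\nu=\eps q_k\), and put
\[
 U_{k,i}(x)=\lambda_k^{-\nu}U\Bigl(\frac{x-x_{k,i}}{\lambda_k}\Bigr),\qquad
 s_k=\eps\gamma^{k\beta},\qquad\delta_k=\gamma^{-k}\lambda_k,\qquad\mu_k=s_k\lambda_k^\nu .
\]
Then \(U_{k,i}\leq\eps\Gamma_{k,i}\) and \(\delta_k^\nu\asymp\eps\gamma^{k(\beta+\nu)}\). Since
\(\sigma<\frac12\),
\begin{equation}\label{eq:scales}
 \lambda_k^\nu\asymp\eps\gamma^{k(n-2+\beta)},\qquad\mu_k\asymp\delta_k^{n-2},\qquad
 \delta_k^{1/2}\leq C\kappa^3\rho^k .
\end{equation}
Let \(\zeta_{k,i}\) and \(\chi_{k,i}\) be cutoffs with values in \([0,1]\), obtained from two fixed smooth
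radial functions by dilating by \(\gamma^k\) and translating to \(x_{k,i}\). We require
\[
 \zeta_{k,i}=1\text{ on }D^1_{k,i},\quad\operatorname{supp}\zeta_{k,i}\subset D^2_{k,i},\qquad
 \chi_{k,i}=1\text{ on }D^2_{k,i},\quad\operatorname{supp}\chi_{k,i}\subset D^3_{k,i}.
\]
For functions on \(\R^n\), with \(\jy=(1+|y|^2)^{1/2}\), write
\[
 \|\phi\|_*=\sup\bigl(\jy^{1/2}|\phi|+\jy^{3/2}|\nabla\phi|\bigr),\qquad\|h\|_{**}=\sup\jy^{5/2}|h| .
\]
The unknowns are \(\Theta\), a sequence of \(\mathcal G_1\)-invariant functions \(\phi_k\in C^1(\R^n)\),
\(k\geq0\), and a \(\mathcal G\)-invariant function \(\psi\in C^1(\Omega\setminus\{0\})\). They range over the set
\(\mathcal X\) defined by
\begin{equation}\label{eq:X}
 \|\Theta\|\leq\kappa,\qquad\|\phi_k\|_*\leq\kappa^{3/4}\rho^k,\qquad
 |\psi|+|x||\nabla\psi|\leq\kappa^2|x|^\alpha .
\end{equation}
Let \(\phi_{k,1}(x)=s_k\phi_k((x-x_{k,1})/\lambda_k)\), and let \(\phi_{k,i}\) be its rotated copies. We look
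for a solution
\begin{equation}\label{eq:u}
 u=\eps(W+\psi)+\sum_{k,i}\chi_{k,i}v_{k,i},\qquad v_{k,i}=U_{k,i}-\eps\Gamma_{k,i}+\phi_{k,i}.
\end{equation}
The poles cancel, so \(u\in C^1(\Omega\setminus\{0\})\). By Lemma~\ref{lem:W} and \eqref{eq:X},
\begin{equation}\label{eq:shape}
 \Bigl|u-\sum_{k,i}\chi_{k,i}U_{k,i}\Bigr|\leq C\eps|x|^\beta\quad\text{in }\Omega\setminus\{0\}.
\end{equation}

\section{The inner and outer problems}\label{sec:corr}

\subsection{The equations for the corrections}

In \(D^2_{k,1}\) use the variable \(y=(x-x_{k,1})/\lambda_k\), and write \(\zeta_k(y)=\zeta_{k,1}(x)\). There
\[
 u=\lambda_k^{-\nu}(U+\mu_kw_k),\qquad w_k=V_k+\phi_k,\qquad V_k(y)=\gamma^{-k\beta}(H_k+\psi)(x).
\]
Define the inner and outer sources by
\begin{gather*}
 h_k=\zeta_k\bigl(pU^{p-1}V_k+\mathcal N_k\bigr),\qquad
 \mathcal N_k=\mu_k^{-1}\bigl[f(U+\mu_kw_k)-U^p-pU^{p-1}\mu_kw_k\bigr],\\
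 \begin{aligned}
 \eps g={}&\Bigl(1-\sum_{k,i}\zeta_{k,i}\Bigr)f(u)
 +\sum_{k,i}\bigl(2\nabla\chi_{k,i}\cdot\nabla v_{k,i}+v_{k,i}\Delta\chi_{k,i}\bigr)\\
 &-\sum_{k,i}(\chi_{k,i}-\zeta_{k,i})\bigl(U_{k,i}^p+pU_{k,i}^{p-1}\phi_{k,i}\bigr).
 \end{aligned}
\end{gather*}
They are continuous, and invariant under \(\mathcal G_1\) and \(\mathcal G\) respectively. Suppose that
\begin{equation}\label{eq:system}
 -\Delta\phi_k-pU^{p-1}\phi_k=h_k\ \text{ in }\R^n\quad(k\geq0),\qquad
 -\Delta\psi=g\ \text{ in }\Omega\setminus\{0\}
\end{equation}
in the sense of distributions. Since \(s_k\lambda_k^{-2}=\mu_k\lambda_k^{-\nu p}\), the inner equation gives
\[
 \chi_{k,i}\bigl(U_{k,i}^p-\Delta\phi_{k,i}\bigr)
 =\zeta_{k,i}f(u)+(\chi_{k,i}-\zeta_{k,i})\bigl(U_{k,i}^p+pU_{k,i}^{p-1}\phi_{k,i}\bigr).
\]
Applying \(-\Delta\) to \eqref{eq:u}, we obtain \(-\Delta u=f(u)\) in \(\Omega\setminus\{0\}\). Elliptic
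regularity then shows that \(u\) is of class \(C^2\) there. So it suffices to solve \eqref{eq:system}.

\subsection{The linear problems}

Let \(G\) be the fundamental solution of \(-\Delta\), and put \(Z_0=\nu U+y\cdot\nabla U\) and
\(Z_1=\partial_1U\). We use the nondegeneracy of the bubble \cite{Rey,BE}: every solution
\(\phi\in\dot H^1(\R^n)\) of \(-\Delta\phi=pU^{p-1}\phi\) is a linear combination of
\(Z_0,\partial_1U,\dots,\partial_nU\).

\begin{lemma}\label{lem:inner}
There is a linear map \(\mathcal A\), defined on continuous \(\mathcal G_1\)-invariant functions with
\(\|h\|_{**}<\infty\), such that \(\phi=\mathcal Ah\) is \(\mathcal G_1\)-invariant, \(\|\phi\|_*\leq C\|h\|_{**}\), and
\[
 -\Delta\phi-pU^{p-1}\phi=h^\perp:=h-\sum_{j=0,1}\frac{\int hZ_j}{\int U^{p-1}Z_j^2}\,U^{p-1}Z_j .
\]
\end{lemma}

\begin{proof}
Since \(2<\frac52<n\), we have \(\|G*h\|_*\leq C\|h\|_{**}\). Let \(X\) be the Banach space of continuous
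\(\mathcal G_1\)-invariant functions with \(\sup\jy^{1/2}|\phi|<\infty\), and let
\(\mathcal K\phi=G*(pU^{p-1}\phi)\). The image of the unit ball under \(\mathcal K\) is equicontinuous and
uniformly \(O(\jy^{-3/4})\), so \(\mathcal K\) is compact on \(X\).

If \(\phi=\mathcal K\phi\), iteration gives \(\phi=O(\jy^{2-n})\), and then \(\phi\in\dot H^1\). By
nondegeneracy and symmetry, \(\ker(I-\mathcal K)\) is spanned by \(Z_0,Z_1\). The range of \(I-\mathcal K\)
thus has codimension two. Since \(\mathcal KZ_j=Z_j\), Fubini's theorem shows that the range lies in
\[
 X_0=\Bigl\{\phi\in X:\int U^{p-1}Z_j\phi=0,\ j=0,1\Bigr\}.
\]
As \(X_0\) is a complement of the kernel, \(I-\mathcal K\) is an isomorphism of \(X_0\). Finally,
\(\int h^\perp Z_j=0\) implies \(G*h^\perp\in X_0\). Take \(\phi=(I-\mathcal K)^{-1}(G*h^\perp)\). The bound
for \(\|\phi\|_*\) follows from \(\phi=G*(pU^{p-1}\phi+h^\perp)\).
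\end{proof}

Let \(G_j(x,x')\) be the term of degree \(j\) in the Taylor series of \(x\mapsto G(x-x')\) at zero. It is
harmonic in \(x\), and \(|G_j(x,x')|\leq C_{n,j}|x|^j|x'|^{2-n-j}\).

\begin{lemma}\label{lem:outer}
Let \(g\) be \(\mathcal G\)-invariant, with \(|g|\leq|x|^{\alpha-2}\) in \(\Omega\). Then
\[
 \mathcal Tg(x)=\int_\Omega\Bigl[G(x-x')-\sum_{j=0}^NG_j(x,x')\Bigr]g(x')\,dx'
\]
is \(\mathcal G\)-invariant, \(-\Delta\mathcal Tg=g\), and \(|\mathcal Tg|+|x||\nabla\mathcal Tg|\leq C|x|^\alpha\).
\end{lemma}

\begin{proof}
On \(\{|x'|\leq2|x|\}\) estimate each term of the kernel separately. Because \(\alpha>N\), each contributes
at most \(C|x|^\alpha\). On \(\{|x'|>2|x|\}\) the kernel equals \(G_{N+1}+O(|x|^{N+2}|x'|^{-n-N})\). The
first term is odd in \(x'\), while \(g\) is even, so it integrates to zero. The second contributes at most
\(C|x|^\alpha\), because \(\alpha<N+2\). The same splitting applies after differentiating the kernel in \(x\).
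\end{proof}

\subsection{Estimates of the sources}

Put
\[
 I_{k,0}=\int\zeta_k\,pU^{p-1}Z_0,\qquad I_{k,1}=\int\zeta_k\,pU^{p-1}Z_1y_1 .
\]
As \(\delta_k\to0\), these tend to \(-\nu\int U^p\) and \(-\int U^p\). They are therefore bounded away from
zero when \(\kappa\) is small. We have \(h_k^\perp=h_k\) precisely when the vector
\[
 \mathcal R_k=\Bigl(\frac1{I_{k,0}}\int h_kZ_0,\ \frac{r_k}{\lambda_kI_{k,1}}\int h_kZ_1\Bigr)^\top
\]
vanishes.

\begin{proposition}\label{prop:est}
For small \(\kappa\), every point of \(\mathcal X\) and every \(k\geq0\),
\[
 |g|\leq C\kappa^3|x|^{\alpha-2},\qquad\|h_k\|_{**}\leq C\kappa\rho^k,\qquad
 |\mathcal R_k-(L\Theta)_k|\leq C\kappa^{3/2}\rho^k .
\]
\end{proposition}

\begin{proof}
\emph{The outer source.} The function \(g\) vanishes in each \(D^1_{k,i}\). Outside these balls,
\eqref{eq:shape} gives \(|u|\leq C\eps|x|^\beta\). In \(D^3_{k,i}\setminus D^1_{k,i}\) we have
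\[
 U_{k,i}+|\phi_{k,i}|\leq Cs_k,\qquad
 |v_{k,i}|+\gamma^k|\nabla v_{k,i}|\leq Cs_k(\delta_k^2+\delta_k^{1/2})\leq C\eps\kappa^3\gamma^{k\alpha}.
\]
Here \(\delta_k^2\) comes from \(U_{k,i}-\eps\Gamma_{k,i}\), and \(\delta_k^{1/2}\) from \(\phi_{k,i}\). Hence
\(|g|\leq C\eps^{p-1}|x|^{p\beta}+C\kappa^3|x|^{\alpha-2}\). The first estimate follows, since
\(\eps^{p-1}\leq\kappa^3\) and \(p\beta>\alpha-2\).

\emph{The inner source.} On the support of \(\zeta_k\) we have \(\delta_k\jy\leq C\). There
\eqref{eq:Hk}, \eqref{eq:Fk} and \eqref{eq:X} give
\begin{equation}\label{eq:w}
 |V_k|\leq C(\kappa\rho^k+\delta_k|y|),\qquad|w_k|\leq C(\kappa^{3/4}\rho^k+\delta_k|y|)\leq C .
\end{equation}
By \eqref{eq:scales}, it follows that \(|\mu_kw_k|\leq CU\). For \(|t|\leq CU\) one has
\(|f(U+t)-U^p-pU^{p-1}t|\leq C'U^{p-2}t^2\). This is Taylor's formula when \(|t|\leq U/2\), and otherwise
each term on the left is \(O(U^p)\). Therefore
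\begin{equation}\label{eq:N}
 |\mathcal N_k|\leq C\mu_kU^{p-2}w_k^2\leq C\delta_k^{n-2}\jy^{n-6}w_k^2\leq C\delta_k\jy^{-3}w_k^2 .
\end{equation}
Since \(U^{p-1}\leq C\jy^{-4}\), we obtain \(|h_k|\leq C(\kappa\rho^k+\delta_k)\jy^{-3}\). This gives the second
estimate.

\emph{The projections.} We treat the contributions of \(H_k\), \(\psi\) and \(\mathcal N_k\) to
\(\mathcal R_k\) in turn. The function \(H_k\) is harmonic in \(D^2_{k,1}\), the weight \(\zeta_kU^{p-1}Z_0\) is
radial, and \(\zeta_kU^{p-1}Z_1\) is \(y_1\) times a radial function. By the orthogonality of spherical
harmonics, \(H_k\) contributes exactly \(F_k\).

The contribution of \(\psi\) to the first component is \(O(\kappa^2\rho^k)\). In the second component we may
subtract \(\psi(x_{k,1})\), because \(Z_1\) is odd. Since
\[
 \gamma^{-k\beta}|\psi(x)-\psi(x_{k,1})|\leq C\kappa^2\rho^k\delta_k|y|,\qquad r_k/\lambda_k\leq C\delta_k^{-1},
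\]
this contribution is \(O(\kappa^2\rho^k)\) as well.

Finally, \(|Z_0|\leq C\jy^{2-n}\) and \(|Z_1|\leq C\jy^{1-n}\). By \eqref{eq:N}, the contribution of
\(\mathcal N_k\) to the first component is \(O(\delta_k)\). By \eqref{eq:w}, we have
\(w_k^2\leq C(\kappa^{3/2}\rho^k+\delta_k|y|)\), so its contribution to the second is at most
\[
 C\int_{\R^n}\jy^{-n-2}\bigl(\kappa^{3/2}\rho^k+\delta_k|y|\bigr)\,dy\leq C(\kappa^{3/2}\rho^k+\delta_k).
\]
The third estimate now follows from \eqref{eq:Fk} and \eqref{eq:scales}.
\end{proof}

\section{Solving the coupled system}\label{sec:solve}

\subsection{Invertibility of \texorpdfstring{\(L\)}{L}}

\begin{lemma}\label{lem:L}
There is \(\sigma\) satisfying \eqref{eq:sigma} for which \(L\) is invertible on \(Y\). Its inverse has the
form \((L^{-1}\Theta)_k=\sum_j\widetilde C_j\Theta_{k+j}\), with real matrices satisfying
\(\sum_j\rho^j|\widetilde C_j|<\infty\).
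\end{lemma}

\begin{proof}
By \eqref{eq:bj}, the symbol \(Q(z)=\sum_{j\neq0}C_j(z^j-1)\) is holomorphic in the annulus
\(\gamma^{N+2-\beta}<|z|<\gamma^{N-\beta}\). We show that \(\det Q\not\equiv0\), following
\cite[Section~5.3]{HLP}. For real \(\omega\neq\beta\) put
\[
 z_\omega=\gamma^{\omega-\beta},\qquad\Pi_\omega=\begin{pmatrix}1&\omega\\\omega&\omega^2\end{pmatrix},\qquad
 S_\omega(z)=\frac{z_\omega}{|1-z_\omega|\,(z_\omega-z)}\,\Pi_\omega .
\]
A term \(e^{\omega t}\) of \eqref{eq:varphi} contributes \(z_\omega^{-j}\Pi_\omega\) to \(C_j\). Summing the
geometric series in \(j\), we find
\begin{equation}\label{eq:Q}
 \frac{Q(z)}{z-1}=\sum_{d>N}c_dS_d(z)+\sum_dc_dS_{2-n-d}(z)-\sum_{d\leq N}c_dS_d(z).
\end{equation}
By \eqref{eq:cd}, the right-hand side is holomorphic in \(\mathbb C\setminus[0,\infty)\). For \(z<0\), every
\(S_\omega(z)\) is positive semidefinite. Also \(S_d(0)\geq\Pi_d\) for \(d>N\).

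Since \(\sum c_d=\infty\), we have \(\sum_{d>N}c_d(w_1+dw_2)^2=\infty\) for every unit vector
\(w\in\R^2\). By compactness of the unit circle, there is \(d_0\) such that
\[
 \sum_{N<d\leq d_0}c_dS_d(0)-\sum_{d\leq N}c_dS_d(0)
\]
is positive definite. The right-hand side of \eqref{eq:Q} is then positive definite for negative \(z\)
near zero. Hence \(\det Q\not\equiv0\).

The zeros of \(\det Q\) in the annulus are isolated, so we can choose \(\sigma\) as in \eqref{eq:sigma} with
\(\det Q\neq0\) on \(|z|=\rho\). Let \(\widetilde C_j\) be the Laurent coefficients of \(Q^{-1}\) near this
circle. They are real and summable as stated. Composition of these convolution operators corresponds
to multiplication of their symbols, so they define the inverse of \(L\).
\end{proof}

\subsection{The fixed point}

\begin{proposition}\label{prop:fixed}
Fix \(\sigma\) as in Lemma~\ref{lem:L}. If \(\kappa\) is small enough, then for every
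\(0<\eps\leq\kappa^{3(n-2)}\) the system \eqref{eq:system} has a solution in \(\mathcal X\).
\end{proposition}

\begin{proof}
For a point of \(\mathcal X\), put \(\mathcal E_k=(L\Theta)_k-\mathcal R_k\) when \(k\geq0\) and \(\mathcal E_k=0\)
when \(k<0\). Consider the map
\[
 \mathcal M\bigl(\Theta,(\phi_k),\psi\bigr)=\bigl(L^{-1}\mathcal E,\ (\mathcal Ah_k),\ \mathcal Tg\bigr).
\]
By Proposition~\ref{prop:est} and Lemmas~\ref{lem:inner}, \ref{lem:outer} and~\ref{lem:L}, the image
satisfies \eqref{eq:X} with \(\kappa,\kappa^{3/4},\kappa^2\) replaced by
\(C\kappa^{3/2},C\kappa,C\kappa^3\). Thus \(\mathcal M(\mathcal X)\subset\mathcal X\) for small \(\kappa\).

Give \(\mathcal X\) the topology of convergence of each \(\Theta_j\), of each \(\phi_k\) in
\(C^1_{\rm loc}(\R^n)\), and of \(\psi\) in \(C^1_{\rm loc}(\Omega\setminus\{0\})\). Then \(\mathcal X\) is a
nonempty closed convex subset of a Fr\'echet space. The series defining \(W\), \(L\Theta\) and
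\(L^{-1}\mathcal E\) have summable majorants that are uniform on \(\mathcal X\). Along a convergent sequence in
\(\mathcal X\), each \(h_k\) therefore converges uniformly, with support in a fixed ball, and \(g\) converges
locally uniformly under the majorant \(C|x|^{\alpha-2}\). Dominated convergence shows that \(\mathcal M\) is
continuous.

The functions \(\mathcal Ah_k\) and \(\mathcal Tg\) and their Laplacians are locally bounded, uniformly on
\(\mathcal X\). By interior \(W^{2,q}\) estimates and a diagonal argument, \(\mathcal M(\mathcal X)\) is relatively
compact. The Schauder--Tychonoff theorem gives a fixed point.

At the fixed point \(L\Theta=\mathcal E\), which says that \(\mathcal R_k=0\) for all \(k\geq0\). Hence
\(h_k^\perp=h_k\), and \(\phi_k=\mathcal Ah_k\) and \(\psi=\mathcal Tg\) solve \eqref{eq:system}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

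Take \(f(t)=|t|^{p-1}t\). Let \(u\) be the solution \eqref{eq:u} given by Proposition~\ref{prop:fixed},
restricted to \(B_1\setminus\{0\}\). The bubbles are positive, and by \eqref{eq:scales}
\[
 \max U_{k,i}=U_{k,i}(x_{k,i})=A_n\lambda_k^{-\nu}\asymp\eps^{-1}r_k^{2-n-\beta}.
\]
Together with \eqref{eq:shape}, this proves the pointwise bounds in \eqref{eq:bounds}. Evaluating at
\(x_{k,1}\to0\) gives \eqref{eq:peaks}.

A sphere \(\partial B_r\) meets the supports of the \(\chi_{k,i}\) for at most one \(k\), and then
\(r\asymp\gamma^k\). Since \(U_{k,i}\leq\eps\Gamma_{k,i}\) and \(\Gamma_{k,i}\) is superharmonic,
\[
 \av{U_{k,i}}(r)\leq\eps\Gamma_{k,i}(0)\leq C\eps\gamma^{k\beta}.
\]
By \eqref{eq:shape}, we conclude that \(\av{|u|}(r)\leq C\eps r^\beta\).

For \(1\leq q<p+1\), H\"older's inequality and the scale invariance of the \(L^{p+1}\) norm give
\[
 \int(\chi_{k,i}U_{k,i})^q\leq C\gamma^{kn(1-\frac q{p+1})}.
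\]
This is summable, so \(u\in L^q(B_1)\), and in particular \(f(u)\in L^1(B_1)\). Cutting off a test function
near zero at scale \(r\) produces an error of size \(O(r^{-2}\int_{B_{2r}}|u|)+o(1)\), which tends to zero.
Hence the equation holds in \(B_1\) in the sense of distributions.

Finally, \(u=\eps(W+\psi)\) near each sphere \(|x|=\gamma^{k+1/2}\). There
\(|u|+|x||\nabla u|\leq C|x|^\beta\), by \eqref{eq:Wout} and \eqref{eq:X}. Evaluating \eqref{eq:poh} on these
spheres and letting \(k\to\infty\) gives \(\mathcal P(u)=0\). \qed

\begin{proof}[Proof of Corollary~\ref{cor:plasma}]
Take \(f(t)=t_+^p\) and \(N\geq a\). The proofs of \eqref{eq:bounds} and \eqref{eq:peaks} are unchanged. If
\(C\eps<1\), then \(v=1+u\) is positive and has the stated properties.
\end{proof}

\appendix
\section{Solution of the balance equations}\label{app:balance}

We prove Lemma~\ref{lem:balance}. For \(T>0\) and \(N<\beta<N+2\), denote the left-hand side of
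\eqref{eq:balance} by \((J_0,J_1)^\top\), and put
\[
 t_d=(d+\nu)T,\qquad b=(\beta+\nu)T .
\]
Insert \eqref{eq:varphi} and \eqref{eq:v0}, and sum the geometric series in \(j\). For \(d\leq N\), use
\(-1-(e^s-1)^{-1}=(e^{-s}-1)^{-1}\). The result is
\begin{align*}
 J_0&=E+\sum_dc_d\Bigl(\frac1{e^{t_d-b}-1}+\frac1{e^{t_d+b}-1}\Bigr)
 =E+\sum_dc_d\,\frac{\cosh b-e^{-t_d}}{\cosh t_d-\cosh b},\\
 J_1+\nu J_0&=\sum_dc_d(d+\nu)\Bigl(\frac1{e^{t_d-b}-1}-\frac1{e^{t_d+b}-1}\Bigr)
 =\frac{\sinh b}T\,\Sigma,
\end{align*}
where
\[
 \Sigma=\sum_d\frac{c_dt_d}{\cosh t_d-\cosh b}.
\]
These series converge locally uniformly in \((T,\beta)\). We must solve \(\Sigma=J_0=0\).

\medskip\noindent\emph{The equation \(\Sigma=0\).}
For fixed \(T\), every term of \(\Sigma\) is strictly increasing in \(\beta\in(N,N+2)\). The term \(d=N\) tends to
\(-\infty\) at the left endpoint, and the term \(d=N+2\) tends to \(+\infty\) at the right endpoint. In each
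case the sum of the other terms stays bounded. So \(\Sigma\) has a unique zero \(\beta(T)\), and it depends
continuously on \(T\). From now on \(\beta=\beta(T)\).

\medskip\noindent\emph{An identity on this curve.}
Subtracting \(\frac{\sinh b}b\Sigma=0\) from \(J_0\) cancels the poles and gives
\begin{equation}\label{eq:J0}
 J_0=E-\sum_dc_d\Psi_d,\qquad
 \Psi_d=\frac{\vartheta(t_d)-\vartheta(b)}{\cosh t_d-\cosh b},\qquad
 \vartheta(t)=e^{-t}+t\,\frac{\sinh b}b .
\end{equation}
Here we used \(\vartheta(b)=\cosh b\). By Cauchy's mean value theorem, for some \(t\) between \(t_d\) and \(b\),
\begin{equation}\label{eq:Psi}
 \Psi_d=\frac{b^{-1}\sinh b-e^{-t}}{\sinh t}\geq\frac{1-e^{-t}}{\sinh t}=\frac2{1+e^t}>0 .
\end{equation}

\medskip\noindent\emph{The sign of \(J_0\) at \(T=1\).}
Now \(b\leq N+2+\nu\) and \(t\geq\nu\), so the equality in \eqref{eq:Psi} gives \(\Psi_d\leq C(n,N)\) for all
\(d\). For \(d\geq N+4\) we have \(t_d\geq b+2\), and hence \(\cosh t_d-\cosh b\geq\frac12\cosh t_d\). Thus
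\(\Psi_d\leq C(n,N)(1+d)e^{-d}\). By \eqref{eq:cd}, the sum \(\sum c_d\Psi_d\) is bounded independently of
\(\ell\). On the other hand, \(|\xi_1-\xi_{i+1}|\leq2\pi i/\ell\), so
\[
 E\geq\frac1\ell\sum_{i=1}^{\ell-1}\Bigl(\frac\ell{2\pi i}\Bigr)^{n-2}\geq(2\pi)^{2-n}\sum_{i=1}^{\ell-1}\frac1i .
\]
Therefore \(J_0>0\) at \(T=1\) for every sufficiently large even \(\ell\). Fix such an \(\ell\).

\medskip\noindent\emph{The sign of \(J_0\) for small \(T\).}
As \(T\to0\), both \(b\) and each \(t_d\) tend to zero. So \eqref{eq:Psi} gives \(\liminf_{T\to0}\Psi_d\geq1\) for
every \(d\). Since \(\sum c_d=\infty\), Fatou's lemma and \eqref{eq:J0} show that \(J_0\to-\infty\).

The intermediate value theorem now gives \(T\in(0,1)\) with \(J_0=\Sigma=0\). Then \(J_1=0\) as well, and
\eqref{eq:balance} holds. \qed

\end{document}
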